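# Four Levi-Civita connections on quantum SU(2): a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beggs and Majid showed that each invariant Hermitian metric on the 3D calculus of $\mathbb C_q[SU_2]$ has exactly four invariant connections that are torsion-free, metric-preserving and $*$-compatible, and that exactly one of them has a classical limit. Their proof uses computer algebra. We give a short proof by hand, from the defining relations. Three fixed tensors are eigenvectors of the generalised braiding, and $*$-compatibility says exactly that their eigenvalues satisfy $\lambda_0^2=\lambda_+\lambda_-=1$. The four connections correspond to the four choices of sign of $\lambda_0$ and $\lambda_+$.

## 1. Previous work and what is new

The result is Theorem 6.2.3 of Beggs and Majid [1] (arXiv numbering), and theirs is the only earlier proof I know. Their framework is developed further in the monograph [2], whose full text I have not been able to compare with the argument below.

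Other Levi-Civita theorems address different questions. Those in [4, 5, 6] concern bicovariant calculi, and the 3D calculus is not bicovariant. Arnlind, Ilwale and Landi [7] use the 3D calculus with a different torsion condition, and obtain families with free parameters. Mesland and Rennie [8] give general existence criteria and a sufficient condition for uniqueness.

The new observation is that, once the torsion vanishes, three tensors $S_+,S_0,S_-$ *independent of the connection* are eigenvectors of its generalised braiding $\sigma$. On the other six basis tensors, $*$-compatibility holds automatically. Using the three eigenvalues as coordinates gives the following simplifications.

| Task | In [1] | Here |
|---|---|---|
| Construct $\sigma$ | General Hopf-algebra formula, a crossed-module braiding and a consistency analysis (§§4.2, 6.1) | The Leibniz rule |
| Impose $*$-compatibility | Mathematica calculation with the $9\times9$ matrix of $\sigma$ (Prop. 6.1.6) | $\lambda_i\lambda_{-i}=1$ |
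| Count solutions | An intermediate moduli space, using Mathematica again, then a three-case discriminant estimate | A line of positive slope meets each branch of $xy=1$ once |
| Take the limit | Solution by radicals and a Taylor expansion | The signs of the eigenvalues |
| Identify the limit | A separate solution of the classical equations (§6.3) | Continuity and reality |

No result of [1] is used. Step 1 below is the elementary computation of [1, Props. 6.1.5, 6.2.1], redone in an adapted basis. The eigenvalue $\lambda_0$ occurs in [1], and the $S_\pm$ occur there as eigenvectors for two special connections with torsion (Cor. 6.2.4). Step 2 is in the spirit of Majid's treatment of inner calculi [9, Thm. 2.1].

## 2. Definitions and statement

Let $q$ be real and nonzero, and put $t=1-q^2$. The indices $i,j,l$ range over $\{+1,0,-1\}$, abbreviated to $+,0,-$. Tensor products are over $A=\mathbb C_q[SU_2]$.

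**The calculus.** We use Woronowicz's 3D calculus [3] in the conventions of [1]. The right circle action grades $A$, with $|a|=|c|=1$ and $|b|=|d|=-1$ on the standard generators. The $*$-bimodule $\Omega^1=A\,\mathrm dA$ is free as a left module on left-invariant forms $e^i$ of degree $2i$. For homogeneous $f\in A$,

$$e^if=q^{w_i|f|}fe^i\quad(w_\pm=1,\ w_0=2),\qquad (e^i)^*=-q^{-i}e^{-i}.\tag{1}$$

The differential is given by

$$\begin{aligned}
\mathrm da&=ae^0+qbe^+,&\qquad \mathrm db&=ae^--q^{-2}be^0,\\
\mathrm dc&=ce^0+qde^+,& \mathrm dd&=ce^--q^{-2}de^0.
\end{aligned}\tag{2}$$

The module $\Omega^2$ is free on $e^+\wedge e^-$ and $e^0\wedge e^\pm$, with

$$\begin{gathered}
e^i\wedge e^i=0,\qquad e^-\wedge e^+=-q^2e^+\wedge e^-,\qquad e^\pm\wedge e^0=-q^{\mp4}e^0\wedge e^\pm,\\
\mathrm de^0=q^3e^+\wedge e^-,\qquad \mathrm de^\pm=\gamma_\pm\, e^0\wedge e^\pm .
\end{gathered}\tag{3}$$

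Here $\gamma_+=q^{-2}+q^{-4}$ and $\gamma_-=-1-q^2$. We put $\gamma_0=0$, so that $1+t\gamma_i=q^{-4i}$ for all $i$. At $q=1$ these are the complex polynomial forms on $SU(2)$, and $*$ is complex conjugation.

**Metrics and connections.** The invariant Hermitian metrics are

$$g=\sum_i g_i\,\overline{e^i}\otimes e^i,\qquad g_+,g_0,g_->0.$$

A *connection* is a linear map $\nabla:\Omega^1\to\Omega^1\otimes\Omega^1$ with $\nabla(f\xi)=\mathrm df\otimes\xi+f\nabla\xi$. It is freely specified by the values $\nabla e^i=\sum_j\omega_{ij}\otimes e^j$. It is called:

- *invariant* if it is left-covariant and preserves degree. Equivalently, each $\nabla e^i$ is a complex linear combination of the $e^j\otimes e^l$ with $j+l=i$.

- *torsion-free* if $\wedge\nabla=\mathrm d$. The difference of the two sides is left $A$-linear, so it suffices to check this on the $e^i$.

- *metric-preserving* if the covariant derivative of $g$, namely $\sum_{i,j}\overline{e^i}\otimes(g_j\omega_{ji}^*+g_i\omega_{ij})\otimes e^j$, vanishes. That is,
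$$g_i\omega_{ij}+g_j\omega_{ji}^*=0.\tag{4}$$

- *$*$-compatible* if there is a bimodule endomorphism $\sigma$ of $\Omega^1\otimes\Omega^1$ such that
$$\sigma(\xi\otimes \mathrm df)=\nabla(\xi f)-(\nabla\xi)f\tag{5}$$
and $(\dagger\sigma)^2=\mathrm{id}$, where $\dagger(\xi\otimes\eta)=\eta^*\otimes\xi^*$. The last condition says that $\sigma$ is invertible and $\sigma=\dagger\sigma^{-1}\dagger$.

These are the definitions of [1], written without bar-category notation. There the derivative of $g$ is followed by an invertible reordering map, which does not affect its vanishing. The further hypothesis in [1] that the torsion be a bimodule map is automatic when the torsion is zero.

**Theorem** (Beggs–Majid). *Fix $g_+,g_0,g_->0$.*

**(a)** *For $q^2\neq1$, exactly four invariant connections are torsion-free, metric-preserving and $*$-compatible.*

**(b)** *As $q\to1$, the coefficients of exactly one of the four converge. Its limit is*

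$$\begin{aligned}
\nabla e^\pm&=\pm2\,e^0\otimes e^\pm\mp\frac{g_0}{g_++g_-}\,(e^\pm\otimes e^0+e^0\otimes e^\pm),\\
\nabla e^0&=\frac{g_-\,e^+\otimes e^--g_+\,e^-\otimes e^+}{g_++g_-}.
\end{aligned}\tag{6}$$

**(c)** *At $q=1$, the metric $g$ is real exactly when $g_+=g_-$, and then (6) is its Levi-Civita connection. For arbitrary $g$, the real part of (6) is the Levi-Civita connection of the real part of $g$.*

The reality proviso in (c) is also made in [1], immediately after the proof of the theorem. The last sentence of (c) is a small addition.

## 3. Proof

Define three tensors, all killed by $\wedge$:

$$S_\pm=e^\pm\otimes e^0+q^{\mp4}e^0\otimes e^\pm,\qquad S_0=e^0\otimes e^0.$$

### Step 1. Torsion and the metric give a line

Every invariant connection can be written uniquely, with complex coefficients, as

$$\nabla e^\pm=m_\pm S_\pm+u_\pm\,e^0\otimes e^\pm,\qquad
\nabla e^0=m_0S_0+p_+\,e^-\otimes e^++p_-\,e^+\otimes e^-.$$

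By (3), it is torsion-free exactly when $u_\pm=\gamma_\pm$ and $p_--q^2p_+=q^3$. In that case $\omega_{+-}=\omega_{-+}=0$ and

$$\omega_{\pm\pm}=(\gamma_\pm+q^{\mp4}m_\pm)e^0,\quad \omega_{00}=m_0e^0,\quad \omega_{\pm0}=m_\pm e^\pm,\quad \omega_{0\pm}=p_\pm e^\mp.$$

So (4) says that the $m_i$ are real and $g_0p_\pm=q^{\mp1}g_\pm m_\pm$. Eliminating $p_\pm$, we find that invariant torsion-free metric-preserving connections correspond bijectively to real triples $(m_+,m_0,m_-)$ with

$$g_-m_--g_+m_+=q^2g_0.\tag{7}$$

From now on $\nabla$ is such a connection.

### Step 2. The Leibniz rule gives $\sigma$

Let $f$ have degree $k$, and write $\mathrm df=\sum_j f_je^j$. Since $\mathrm d$ preserves degree, $|f_j|=k-2j$. Moreover $tf_0=(1-q^{2k})f$, because the derivations $f\mapsto tf_0e^0$ and $f\mapsto fe^0-e^0f$ agree on the generators, by (1) and (2).

Give $e^j\otimes e^l$ the *weight* $w_j+w_l$. A constant-coefficient tensor $X$ of weight $w$ satisfies $Xf=q^{wk}fX$. The tensor

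$$N_i=m_iS_i+\gamma_i\,e^0\otimes e^i$$

has weight $w_i+2$. The remainder $\nabla e^i-N_i$, which is zero unless $i=0$, has weight $w_i$. Hence

$$\begin{aligned}
\nabla(e^if)-(\nabla e^i)f&=q^{w_ik}\big(\mathrm df\otimes e^i+(1-q^{2k})fN_i\big)
=q^{w_ik}\Big(\sum_jf_j\,e^j\otimes e^i+tf_0N_i\Big),\\
e^i\otimes\mathrm df&=q^{w_ik}\sum_jq^{-2jw_i}f_j\,e^i\otimes e^j.
\end{aligned}$$

Thus the left $A$-linear map defined by

$$\sigma(e^i\otimes e^\pm)=q^{\pm2w_i}e^\pm\otimes e^i,\qquad
\sigma(e^i\otimes e^0)=e^0\otimes e^i+tN_i=q^{-4i}e^0\otimes e^i+tm_iS_i\tag{8}$$

satisfies (5) for $\xi=e^i$. Both sides of (5) are left $A$-linear in $\xi$, so (5) holds for all $\xi$. The map $\sigma$ preserves weights, so it is a bimodule map. It is the only solution of (5), because the tensors $\xi\otimes\mathrm df$ span $\Omega^1\otimes\Omega^1$.

### Step 3. $*$-compatibility gives a hyperbola

From (8) we read off

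$$\sigma S_i=\lambda_iS_i,\qquad \lambda_i=1+tm_i\in\mathbb R.$$

The map $(\dagger\sigma)^2$ is left $A$-linear, so we may test it on the basis consisting of the six tensors $e^i\otimes e^\pm$ and the three $S_i$. For $j=\pm1$, equations (1) and (8) give

$$\dagger\sigma(e^i\otimes e^j)=q^{2jw_i-i-j}\,e^{-i}\otimes e^{-j},\qquad
\dagger\sigma(S_i)=\lambda_i\,q^{-5i}S_{-i}.$$

Both exponents of $q$ change sign when the indices do. Therefore $(\dagger\sigma)^2$ fixes the first six tensors and multiplies $S_i$ by $\lambda_i\lambda_{-i}$. So $\nabla$ is $*$-compatible exactly when

$$\lambda_0^2=1,\qquad\lambda_+\lambda_-=1.\tag{9}$$

### Step 4. Intersect, and let $q\to1$

**(a)** For $t\ne0$ we may use the $\lambda_i$ as coordinates in place of the $m_i$. Then (7) is the line

$$g_-\lambda_--g_+\lambda_+=g_--g_++tq^2g_0.$$

It meets each branch of the hyperbola $\lambda_+\lambda_-=1$ exactly once, because $g_-/x-g_+x$ decreases strictly from $+\infty$ to $-\infty$ on each of $(-\infty,0)$ and $(0,\infty)$. Independently, $\lambda_0=\pm1$. So there are exactly four solutions, one for each choice of the signs of $\lambda_0$ and $\lambda_+$.

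**(b)** If $\lambda_i<0$, then $|m_i|>1/|t|$. Since $m_i$ is the coefficient of $e^i\otimes e^0$ in $\nabla e^i$, the three solutions with a negative $\lambda_i$ diverge as $q\to1$.

The fourth has $m_0=0$ and $\lambda_+>0$. The equation $\lambda_+\lambda_-=1$ reads $m_+=-\lambda_+m_-$, so (7) gives

$$m_-=\frac{q^2g_0}{g_-+g_+\lambda_+},\qquad m_+=-\frac{q^2g_0\,\lambda_+}{g_-+g_+\lambda_+}.$$

In particular $|m_+|<q^2g_0/g_+$, so $\lambda_+=1+tm_+\to1$. It follows that

$$m_\pm\to\mp\frac{g_0}{g_++g_-},\qquad p_\pm\to\mp\frac{g_\pm}{g_++g_-}.$$

Together with $\gamma_\pm\to\pm2$, this gives (6).

**(c)** By continuity, (6) is torsion-free and satisfies (4). At $q=1$, complex conjugation sends $e^i$ to $-e^{-i}$. It therefore acts on both $g$ and the connection (6) by interchanging $g_+$ and $g_-$, so each is real exactly when $g_+=g_-$. In that case (6) is a real torsion-free connection preserving the Riemannian metric $g$, which makes it the Levi-Civita connection.

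In general, taking the real part of $g$ or of (6), that is, averaging it with its conjugate, replaces both $g_\pm$ by $(g_++g_-)/2$. This reduces the last assertion to the case just proved. $\blacksquare$

**Notation of [1].** The parameters there are $g_{ii}=g_i$, $r=m_0$, $\mu=p_+$, $\nu=p_-$ and $n_\pm=\gamma_\pm+q^{\mp4}m_\pm$, with the same $m_\pm$. Thus (9) gives $r\in\{0,\,2/(q^2-1)\}$. The convergent solution has $r=0$ and $n_+\to2-g_{00}/(g_{++}+g_{--})$, in agreement with [1].
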